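\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Oh}{\hat{\mathcal O}}
\newcommand{\Dh}{\widehat{\mathrm{Diff}}_1}
\newcommand{\parc}[1]{\frac{\partial}{\partial #1}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{teo}{Theorem}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]

\title{\Large\bf Abelian groups containing a dicritic diffeomorphism:\\
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brochero Mart\'{\i}nez proved that an abelian group of germs of
diffeomorphisms of $(\C^2,0)$, tangent to the identity and containing a
generic dicritic element, lies in a formal one-parameter group. We prove
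this by computing the order of a single determinant. The argument also
shows that genericity can be replaced by the condition that the fixed
point is isolated. Finally, we give the version in arbitrary dimension.
\end{abstract}

\section{Introduction}

In one complex variable, an abelian group of germs tangent to the identity
is contained in the flow of a formal vector field (see \cite{IY}). In two
variables this fails, as the commuting germs $\exp(x^2\parc x)$ and
$\exp(y^2\parc y)$ show. Brochero Mart\'{\i}nez \cite{Br} discovered that
it remains true if the group has a generic \emph{dicritic} element, that
is, one whose first nonlinear term is a multiple of the radial field. This
is the result singled out in the abstract of \cite{Br} (Theorem 4.3 of the
arXiv version), and it is the subject of this note. Martelo and Sc\'ardua
\cite{MS} later took up its hypothesis in $n$ variables, under the name
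\emph{regular dicritic}.

The proof in \cite{Br} solves the commutation equation degree by degree. A
formula for the first term of a commutator and a matrix computation show
that every nontrivial element of the group is dicritic of the same order.
The next homogeneous equation, combined with the genericity hypothesis,
makes the leading terms proportional. The remaining terms are obtained by
induction, from one linear system in each degree.

We replace these steps with a comparison of two integers. Let $\ff$ be the
generator of the dicritic element, of order $k+1$, and let $\fg$ be the
generator of any element of the group. If $\det(\ff,\fg)$ is not zero,
Euler's identity forces its order to be $k+2$. But its columns vanish to
orders $k+1$ and at least $2$, so its order is at least $k+3$. Hence the
two fields are parallel, and the theorem follows by division.

The identity $\ff(\Delta)=(\operatorname{div}\ff)\Delta$ for the
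determinant $\Delta$ of two commuting fields goes back to Lie, and it is
the basis of the theory of inverse integrating factors, where comparing
lowest terms is a common device (see the survey \cite{GG}). The work
closest to our argument is that of Cerveau and Lins Neto \cite{CL} on
centralizers of holomorphic vector fields. In the proof of their Theorem 1
they use this identity, together with a resolution of singularities, to
bound the orders of such determinants. The division step is the one in
their Corollary 2.1. They also study centralizers of dicritical fields, and
we claim no priority for statements about vector fields. Our contribution
is the short route to the theorem through the inequality $k+2<k+3$.

In section 2 we fix the notation and prove the two elementary facts that we
need. In section 3 we prove the theorem. Below, $\Dh(\C^n,0)$ is the group
of formal diffeomorphisms tangent to the identity, so analytic germs are
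included.

\medskip
\noindent{\bf Theorem \ref{main}} {\it Let $\mathcal G<\Dh(\C^2,0)$ be an
abelian group that contains a dicritic element $F=\exp(\ff)$, where
$$\ff=(xf+p_{k+2}+\cdots)\parc x+(yf+q_{k+2}+\cdots)\parc y$$
and $f$, $p_{k+2}$, $q_{k+2}$ are homogeneous of degrees $k$, $k+2$, $k+2$.
If $\gcd(f,xq_{k+2}-yp_{k+2})=1$, then
$\mathcal G\subset\{\exp(t\ff)\mid t\in\C\}$.}
\medskip

Section 4, which is not needed for this theorem, treats the extension to
$n$ variables mentioned in \cite{Br}, under a weaker hypothesis.

\medskip
\noindent{\bf Theorem \ref{dimn}} {\it Let $n\ge2$ and let
$F=\exp(\ff)\in\Dh(\C^n,0)$ be dicritic. If the components of $\ff$ have no
common factor, then the centralizer of $F$ in $\Dh(\C^n,0)$ is
$\{\exp(t\ff)\mid t\in\C\}$.}

\section{Preliminaries}

Let $\Oh=\C[[x_1,\dots,x_n]]$, a unique factorization domain with maximal
ideal $\fm$. The order $\nu(u)$ of a series $u\ne0$ is the degree of its
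lowest nonzero homogeneous part. We write $O(j)$ for a series, or a vector
field with components, in $\fm^j$.

Formal vector fields act on $\Oh$ as derivations. If $\fg=O(2)$, then $\fg$
raises the order, meaning that $\fg(\fm^j)\subset\fm^{j+1}$ for all
$j\ge0$. The element $\exp(\fg)\in\Dh(\C^n,0)$ is then defined by
$u\circ\exp(\fg)=e^{\fg}u$. The next proposition is classical (see
\cite{IY}); we include a proof for completeness.

\begin{prop}\label{log}
Every $G\in\Dh(\C^n,0)$ equals $\exp(\fg)$ for a unique vector field
$\fg=O(2)$, its generator. Commuting diffeomorphisms have commuting
generators.
\end{prop}

\begin{proof}
Put $G^*u=u\circ G$. The operator $G^*-I$ raises the order, so
$$L=\sum_{j\ge1}\frac{(-1)^{j-1}}{j}(G^*-I)^j$$
is well defined, and it is the only operator that raises the order and
satisfies $e^L=G^*$. The equality $e^{tL}(uv)=(e^{tL}u)(e^{tL}v)$ holds for
$t\in\N$. Modulo any power of $\fm$ it is polynomial in $t$, so it holds
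for all $t$. The coefficient of $t$ shows that $L$ is a derivation, that
is, a vector field $\fg=O(2)$. If $F$ and $G$ commute, their generators are
series in the commuting operators $F^*-I$ and $G^*-I$, so they commute.
\end{proof}

\begin{defi}
Let $\vec R=\sum x_i\parc{x_i}$ be the radial field. A vector field $\ff$,
and the diffeomorphism $\exp(\ff)$, are called {\bf dicritic} if
$$\ff=f\vec R+O(k+2),$$
where $f\ne0$ is a homogeneous polynomial of degree $k\ge1$.
\end{defi}

This agrees with the definition in \cite{Br}, since $\ff$ and
$\exp(\ff)-\mathrm{id}$ have the same lowest term. From now on $\ff$ is
dicritic, and $f$ and $k$ are as in the definition.

\begin{lem}\label{euler}
If $a,u\in\Oh$, $u\ne0$ and $\ff(u)=au$, then $a=\nu(u)f+O(k+1)$.
\end{lem}

\begin{proof}
Let $d=\nu(u)$. Euler's identity gives $\vec R(u)=d\,u+O(d+1)$. Therefore
$(a-d\,f)u=\ff(u)-d\,fu=O(d+k+1)$, and $a-d\,f=O(k+1)$.
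\end{proof}

\section{Abelian groups with a dicritic element}

In this section $n=2$. We regard vector fields as columns, and $D\ff$ is
the Jacobian matrix of $\ff$.

\begin{prop}\label{parallel}
If $\ff$ is dicritic, $\fg=O(2)$ and $[\ff,\fg]=0$, then
$\det(\ff,\fg)=0$.
\end{prop}

\begin{proof}
Let $\Delta=\det(\ff,\fg)$. The fields commute, so
$D\fg\cdot\ff=D\ff\cdot\fg$, and the product rule gives
$$\ff(\Delta)=\det(D\ff\cdot\ff,\ \fg)+\det(\ff,\ D\ff\cdot\fg)
=(\tr D\ff)\,\Delta .$$
Here $\tr D\ff=(xf)_x+(yf)_y+O(k+1)=(k+2)f+O(k+1)$. If $\Delta\ne0$, Lemma
\ref{euler} yields $\nu(\Delta)=k+2$. This is impossible, because
$\ff=O(k+1)$ and $\fg=O(2)$ imply $\Delta=O(k+3)$.
\end{proof}

\begin{teo}\label{main}
Let $\mathcal G<\Dh(\C^2,0)$ be an abelian group that contains a dicritic
element $F=\exp(\ff)$, where
$$\ff=(xf+p_{k+2}+\cdots)\parc x+(yf+q_{k+2}+\cdots)\parc y .$$
If $\gcd(f,xq_{k+2}-yp_{k+2})=1$, then
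$\mathcal G\subset\{\exp(t\ff)\mid t\in\C\}$.
\end{teo}

\begin{proof}
The components $A,B$ of $\ff$ are coprime in $\Oh$. Indeed, the lowest
homogeneous part of a common divisor divides the lowest parts of $A$, $B$
and $xB-yA$. These are $xf$, $yf$ and $xq_{k+2}-yp_{k+2}$, the last being
nonzero since it is prime to $f$. By hypothesis only constants divide all
three, so the divisor is a unit.

Let $G=\exp(\fg)\in\mathcal G$. By Propositions \ref{log} and
\ref{parallel}, $[\ff,\fg]=0$ and $\det(\ff,\fg)=0$. As $A$ and $B$ are
coprime, $\fg=u\ff$ for some $u\in\Oh$. Now $0=[\ff,u\ff]=\ff(u)\ff$, so
$\ff$ annihilates $u-u(0)$. If $u-u(0)$ were nonzero, Lemma \ref{euler}
with $a=0$ would give it order $0$, which is absurd. Thus $u$ is a constant
$t$, and $G=\exp(t\ff)$.
\end{proof}

The second paragraph of the proof uses only that $G$ commutes with $F$ and
that $A,B$ are coprime. This gives a statement whose hypothesis does not
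involve the generator.

\begin{coro}\label{isolated}
Let $F=\exp(\ff)$ be a dicritic analytic germ of $(\C^2,0)$ for which $0$
is an isolated fixed point. Then the centralizer of $F$ in $\Dh(\C^2,0)$ is
$\{\exp(t\ff)\mid t\in\C\}$.
\end{coro}

\begin{proof}
The components of $F-\mathrm{id}$ are $\sum_{j\ge1}\ff^j(x)/j!$ and
$\sum_{j\ge1}\ff^j(y)/j!$, so they belong to the ideal $(A,B)$. By the
analytic Nullstellensatz they generate an ideal that contains $x^N$ and
$y^N$ for some $N$. Hence $A$ and $B$ are coprime, and the proof above
applies. Conversely, every $\exp(t\ff)$ commutes with $F$.
\end{proof}

\noindent{\it Observation.} The corollary covers the time-one map of
$x^2\parc x+(xy+y^4)\parc y$, for which $xq_3-yp_3=0$ and the hypothesis of
Theorem \ref{main} fails. The assumption on the fixed point cannot be
dropped: $x\vec R$ and $y\vec R$ are dicritic and commute, but neither is a
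constant multiple of the other.

\section{Arbitrary dimension}

In $n$ variables the determinant is replaced by the $2\times2$ minors of
the matrix $(\ff,\fg)$, and the same inequality applies.

\begin{prop}\label{paralleln}
Let $n\ge2$. If $\ff$ is dicritic, $\fg=O(2)$ and $[\ff,\fg]=0$, then
$\ff\wedge\fg=0$.
\end{prop}

\begin{proof}
Put $W(u,v)=\ff(u)\fg(v)-\ff(v)\fg(u)$. This is skew-symmetric and a
derivation in each argument, and its coefficients $W(x_i,x_j)$ are the
minors. Since $\ff$ and $\fg$ commute,
\begin{equation}\label{inv}
\ff(W(u,v))=W(\ff(u),v)+W(u,\ff(v)).
\end{equation}
Suppose that $W\ne0$, and let $d\ge k+3$ be the least order of its nonzero
coefficients. Let $W_d\ne0$ be obtained from $W$ by keeping the part of
degree $d$ of each coefficient. For homogeneous polynomials $u,v$ of
degrees $r,s\ge1$, the terms of degree $d+r+s+k-2$ in (\ref{inv}) give
$$(d+r+s-2)\,f\,W_d(u,v)=r\,W_d(fu,v)+s\,W_d(u,fv).$$
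By the Leibniz rule this reads
\begin{equation}\label{low}
(d-2)\,f\,W_d(u,v)=r\,u\,W_d(f,v)+s\,v\,W_d(u,f).
\end{equation}
Taking $u=f$ we get $(d-k-2)fW_d(f,v)=0$, so $W_d(f,v)=0$ for all $v$. The
right side of (\ref{low}) therefore always vanishes. As $d>2$, it follows
that $W_d=0$, a contradiction.
\end{proof}

\begin{teo}\label{dimn}
Let $n\ge2$ and let $F=\exp(\ff)\in\Dh(\C^n,0)$ be dicritic. If the
components of $\ff$ have no common factor, then the centralizer of $F$ in
$\Dh(\C^n,0)$ is $\{\exp(t\ff)\mid t\in\C\}$.
\end{teo}

\begin{proof}
Suppose that $\exp(\fg)$ commutes with $F$. By Propositions \ref{log} and
\ref{paralleln}, $\fg=u\ff$ with $u$ in the fraction field of $\Oh$. The
denominator of $u$, in lowest terms, divides every component of $\ff$, so
$u\in\Oh$. As in Theorem \ref{main}, $\ff(u)=0$, and $u$ is constant by
Lemma \ref{euler}. The opposite inclusion is clear.
\end{proof}

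\noindent{\it Observation.} Write the components of $\ff$ as
$x_if+p^{(i)}_{k+2}+\cdots$. The regular dicritic condition of \cite{MS}
asks that $f$ be prime to one of the polynomials
$x_jp^{(i)}_{k+2}-x_ip^{(j)}_{k+2}$. It implies the hypothesis of Theorem
\ref{dimn}, by the first paragraph of the proof of Theorem \ref{main}
applied to the components $i$ and $j$.

\end{document}
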